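\documentclass[11pt]{amsart}

\newcommand{\BA}{{\mathbf A}}
\newcommand{\BC}{{\mathbf C}}
\newcommand{\BF}{{\mathbf F}}
\newcommand{\BP}{{\mathbf P}}
\newcommand{\BQ}{{\mathbf Q}}
\newcommand{\BZ}{{\mathbf Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand\ra{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Curves with isomorphic Jacobians in every genus]
{Arbitrarily many curves with isomorphic Jacobians in every genus and every
positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
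\subjclass{Primary 14H40; Secondary 11G20, 14G17, 14H51}
\keywords{Curve, Jacobian, polarization, Torelli, Frobenius, gonality}

\begin{abstract}
We show that for every prime $p$, every $g\ge2$, and every $n$, there are $n$
distinct curves of genus~$g$ over $\overline{\BF}_p$ whose Jacobians are
isomorphic as unpolarized abelian varieties. The curves are given by explicit
equations. When $g\ge4$ is even they can be taken to be hyperelliptic, and to
share their Jacobian with a curve that is not hyperelliptic. We also show that
in every positive characteristic there are infinitely many $g$ for which a
hyperelliptic curve of genus~$g$ has the same unpolarized Jacobian as a curve
of gonality greater than~$\sqrt{g}$.
\end{abstract}

\maketitle

\section{Introduction}

A Jacobian that has been stripped of its polarization no longer determines its
curve, although it leaves only finitely many possibilities~\cite{NN}. One would
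like to know how many possibilities there can be, and how much they can differ
from one another. Hayashida and Nishi~\cite{HN,Hayashida} showed that in
genus~$2$ their number is unbounded. Howe~\cite{Howe:quartics} proved the same
in genus~$3$, with examples that consist of one hyperelliptic curve and many
plane quartics. These might well be accidents of small genus: almost every
principally polarized abelian variety of dimension $2$ or~$3$ is a Jacobian,
whereas in dimension~$g$ the Jacobians have codimension $(g-2)(g-3)/2$. We will
prove that in positive characteristic they are not accidents.

Throughout the paper $p$ is an arbitrary prime and $k$ is an algebraic closure
of~$\BF_p$. Curves are smooth, projective, and connected; two curves are
\emph{distinct} if they are not isomorphic over~$k$; and isomorphisms of
abelian varieties are not required to respect polarizations.

\begin{theorem}
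\label{many}
For every $g\ge2$ and every $n$ there are $n$ distinct ordinary curves of
genus~$g$ over $k$ whose Jacobians are isomorphic.
\end{theorem}

\begin{theorem}
\label{hyper}
For every even $g\ge4$ and every $n$ there are $n$ distinct hyperelliptic
curves and one nonhyperelliptic curve, all of genus~$g$ over~$k$, whose
Jacobians are isomorphic.
\end{theorem}

The gonality of a curve is the least degree of a nonconstant map from the
curve to~$\BP^1$. Our third theorem shows that having the Jacobian of a
hyperelliptic curve places no bound on it.

\begin{theorem}
\label{gonality}
Let $r>1$ be a power of~$p$. For every $n$ there are $n$ distinct hyperelliptic
curves and $n$ distinct curves of gonality greater than~$r$, all of genus
$r^2-1$ over~$k$, whose Jacobians are isomorphic. The common Jacobian is
isogenous to a power of an ordinary elliptic curve.
\end{theorem}

The simplest case of the construction can be stated at once. Let $q$ be a power
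of an odd prime~$p$, let $e_1,\ldots,e_{2h+1}$ be distinct elements of~$\BF_q$,
and let $a\in k$ have degree $m>2$ over~$\BF_q$. Suppose that the genus-$h$
curve $X\colon y^2=(x-a)\prod(x-e_j)$ is ordinary. Then the genus-$2h$ curves
\begin{equation}
\label{explicit}
y^2=\prod_{j=1}^{2h+1}\left(v^2-(a-e_j)^{q^i-q^{m-i}}\right),
\qquad 0<i<m/2,
\end{equation}
all have Jacobian isomorphic to $(\Jac X)^2$, and the number of distinct curves
among them grows linearly with~$m$.

All three theorems rest on one idea. A product of Galois conjugates of an
ordinary abelian variety does not change if we apply Frobenius to one factor
and the inverse of Frobenius to another. We look for families of curves whose
Jacobians are glued together from factors that can be moved independently
enough for this operation to be performed inside the family.
Section~\ref{S-twists} contains the facts that we need about abelian varieties,
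and Section~\ref{S-involutions} those about curves. We prove the three theorems
in Sections~\ref{S-many}, \ref{S-hyper}, and~\ref{S-gonality}, and we work out
examples of genus $6$ and~$7$ in Section~\ref{S-examples}.

The method is confined to positive characteristic, and we do not settle the
corresponding questions over~$\BC$. There is some reason to expect different
answers there. Our Jacobians, like those of~\cite{HN}
and~\cite{Howe:quartics}, have complex multiplication, and according to a recent
preprint of Chen~\cite{Chen} only finitely many complex curves of each genus
$g\ge1000$ have this property. We also do not know whether Theorem~\ref{hyper}
holds for every odd genus.

Distinct curves with isomorphic Jacobians were first found by
Humbert~\cite{Humbert}. Further examples of genus at most~$4$ are due to
Lange~\cite{Lange}, Ciliberto and van der Geer~\cite{CG}, and
Howe~\cite{Howe:finite,Howe:families}. We know of two sources of examples of
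large genus in the literature. The first is the integral version of Sunada's
method used by Prasad~\cite{Prasad} and by Arapura, Katz, McReynolds, and
Solapurkar~\cite{AKMS}; it can produce many curves with one Jacobian, but the
genus grows with the number of curves. The second is the fact that all
superspecial curves of a given genus $g\ge2$ have the same Jacobian
(see~\cite{IKO}); but for a given~$p$ there are only finitely many such curves,
and their genus is at most $p(p-1)/2$ by a theorem of Ekedahl~\cite{Ekedahl}.

Several of our tools are borrowed. Proposition~\ref{exchange} is a form of
Steinitz's isomorphism $I\oplus J\cong R\oplus IJ$. Using such an isomorphism,
with control on the $2$-torsion, to identify Jacobians is the method
of~\cite{Howe:quartics}, and the shear in Lemma~\ref{shear} is used for elliptic
curves in~\cite{Howe:families}. The Klein-four covers of
Section~\ref{S-involutions} are standard (see for instance~\cite{GP}), and the
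nonhyperelliptic curve of Section~\ref{S-hyper} comes from the bigonal
construction~\cite{Donagi}. The curves of Section~\ref{S-gonality} are quotients
of generalized Artin--Mumford curves; these curves and their hyperelliptic
quotients are studied in~\cite{MZ}. The idea behind Lemma~\ref{split}, of
splitting an ordinary Jacobian by making Frobenius permute eigenspaces, is due
to Bouw, Diem, and Scholten~\cite{BDS,DS}.

\section{Isomorphisms between products of Frobenius twists}
\label{S-twists}

If $X$ is a variety or a rational function over $k$ and $i$ is an integer, we
write $X^{(i)}$ for the result of raising all coefficients to the power~$p^i$.
If $\rho$ is a homomorphism of principally polarized abelian varieties, we
write $\rho^\dagger$ for its dual, viewed as a homomorphism in the opposite
direction.

Let $P$ be an ordinary abelian variety over~$k$, with Frobenius
$F\colon P\ra P^{(1)}$ and Verschiebung $V\colon P^{(1)}\ra P$. For every $N$ the
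group scheme $P[N]$ is the product of an \'etale part and a connected part.
Since $P$ is ordinary, $F$ is an isomorphism on \'etale parts and $V$ is an
isomorphism on connected parts. We let
$$\tau\colon P[N]\ra P^{(1)}[N]$$
be the isomorphism given by $F$ on the \'etale part and by $V^{-1}$ on the
connected part. These maps are compatible as $N$ varies, and by composing and
inverting them we get $\tau^{j-i}\colon P^{(i)}[N]\ra P^{(j)}[N]$ for all $i$
and~$j$. On $k$-points, $\tau$ raises coordinates to the $p$th power. If $P$ is
principally polarized then $F^\dagger=V$, and so $\tau$ respects the Weil
pairings on the $2$-torsion. Indeed, for odd $p$ we have
$\langle Fx,Fy\rangle=\langle x,y\rangle^p=\langle x,y\rangle$. For $p=2$ the
\'etale and connected parts are isotropic, and
$\langle Fx,V^{-1}y\rangle=\langle x,y\rangle$ for $x$ in the first and $y$ in
the second.

\begin{proposition}
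\label{exchange}
Let $P$ be an ordinary abelian variety over~$k$.
\begin{enumerate}
\item[1.] For all $i$ and $j$ there is a homomorphism $P^{(i)}\ra P^{(j)}$ that
agrees with $\tau^{j-i}$ on the $2$-torsion.
\item[2.] If $i+j=i'+j'$ then there is an isomorphism
$$P^{(i)}\times P^{(j)}\ra P^{(i')}\times P^{(j')}$$
that agrees with $\tau^{i'-i}\times\tau^{j'-j}$ on the $2$-torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with the groups $\Hom(A,B)[1/p]$, in which the maps
$F^i\colon P\ra P^{(i)}$ are defined and invertible for all $i\in\BZ$. An element
$\psi/p^n$ of such a group is a homomorphism if and only if $\psi$ kills
$A[p^n]$, that is, if and only if $\psi/p^n$ induces a homomorphism of
$p$-divisible groups.

Choose a model of $P$ over a finite field, let $\pi$ be its Frobenius
endomorphism, and set $R=\BZ[\pi]$ and $R_p=R\otimes\BZ_p$. The powers $\pi^{n!}$
converge in $R_p$ to an idempotent~$\varepsilon$, which acts on $P[p^\infty]$ as
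the projection onto the \'etale part. Let $t=\varepsilon+p(1-\varepsilon)$, a
unit of $R_p[1/p]$. Since $VF=p$, we have $F^i=\tau^it^i$ on $P[p^\infty]$. Note
also that $2R[1/p]$ is dense in $R_p[1/p]$.

For the first statement, choose $x\in1+2R[1/p]$ with $t^{j-i}x\in1+pR_p$. Then
$F^jxF^{-i}$ acts on $p$-divisible groups as $\tau^j(t^{j-i}x)\tau^{-i}$, so it is
a homomorphism. It agrees with $\tau^{j-i}$ on the $2$-torsion, by the first
condition on $x$ if $p$ is odd and by the second if $p=2$.

For the second statement, let $D=\diag(t^i,t^j)$ and $D'=\diag(t^{i'},t^{j'})$.
Then $(D')^{-1}D=\diag(s,s^{-1})$ with $s=t^{i-i'}$. This matrix is equal to
$w(s)w(-1)$, where
$$w(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-s^{-1}&1\end{pmatrix}
\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$
Replace the off-diagonal entry of each of the six elementary matrices by a
sufficiently close element of $2R[1/p]$. The product is then a matrix
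$M\in\SL_2(R[1/p])$ that is congruent to the identity modulo $2R[1/p]$ and that
satisfies $D'MD^{-1}\in1+pM_2(R_p)$. The invertible element
$$(F^{i'}\times F^{j'})\,M\,(F^i\times F^j)^{-1}$$
acts on $p$-divisible groups as
$(\tau^{i'}\times\tau^{j'})(D'MD^{-1})(\tau^i\times\tau^j)^{-1}$, which is an
isomorphism. It is therefore an isomorphism of abelian varieties, and it acts
as required on the $2$-torsion for the same reasons as before.
\end{proof}

Let $A$ be principally polarized. We call a subgroup scheme of $A[2]$
\emph{Lagrangian} if it is its own annihilator under the Weil pairing. The
kernel of an isogeny $\rho\colon A\ra J$ of principally polarized varieties with
$\rho^\dagger\rho=2$ is Lagrangian~\cite[\S23]{Mumford}.

\begin{lemma}
\label{points}
If $p$ is odd or $A$ is ordinary, then a Lagrangian subgroup scheme $G$ of
$A[2]$ is determined by $G(k)$.
\end{lemma}

\begin{proof}
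If $p$ is odd then $G$ is \'etale. If $p=2$ then the Weil pairing puts the
\'etale and connected parts of $A[2]$ in duality. The group $G$ is the product of
its \'etale and connected parts, and the latter is the annihilator of the former
in the connected part of~$A[2]$.
\end{proof}

\begin{lemma}
\label{shear}
Let $P$ and $J$ be principally polarized, with $P$ ordinary, and let
$\rho\colon P^{(i)}\times P^{(j)}\ra J$ be an isogeny with $\rho^\dagger\rho=2$.
Suppose the $k$-points of $\ker\rho$ are the pairs $(x,\tau^{j-i}x)$ with
$x\in P^{(i)}[2](k)$. Then $J\cong P^{(i)}\times P^{(j)}$.
\end{lemma}

\begin{proof}
The graph of $\tau^{j-i}$ on $P^{(i)}[2]$ is Lagrangian, so by
Lemma~\ref{points} it is equal to $\ker\rho$. Let $\psi$ be the homomorphism
from the first part of Proposition~\ref{exchange}. The automorphism
$(x,y)\mapsto(x,y-\psi x)$ takes $\ker\rho$ to $P^{(i)}[2]\times0$, and the
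quotient by this last group is $P^{(i)}\times P^{(j)}$.
\end{proof}

The next lemma will be needed only in Section~\ref{S-gonality}.

\begin{lemma}
\label{p-quotients}
Suppose $A$ is isogenous to $E^g$ for an ordinary elliptic curve~$E$. If $G$ and
$G'$ are finite subgroup schemes of $A$ with the same $p$-power order and the
same number of $k$-points, then $A/G\cong A/G'$.
\end{lemma}

\begin{proof}
Let $B=A/G$ and $B'=A/G'$, and let $\psi$ be the invertible element of
$\Hom(B,B')[1/p]$ induced by the identity of~$A$. Both $p$-divisible groups are
isomorphic to $(\BQ_p/\BZ_p)^g\times\mu_{p^\infty}^g$, so there is an isomorphism
$\iota\colon B[p^\infty]\ra B'[p^\infty]$. Our hypotheses say that both
components of $\psi^{-1}\iota\in\GL_g(\BQ_p)\times\GL_g(\BQ_p)$ have unit
determinant. By changing $\iota$ we may assume that both determinants are~$1$.

Now $(\End B)\otimes\BQ\cong M_g(K)$ for an imaginary quadratic field $K$ in
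which $p$ splits, and the action on $B[p^\infty]$ gives an isomorphism of
algebras $M_g(K\otimes\BQ_p)\cong M_g(\BQ_p)\times M_g(\BQ_p)$. Thus
$\psi^{-1}\iota$ lies in $\SL_g(K\otimes\BQ_p)$ and is a product of elementary
matrices. Choose $N>0$ with $NM_g(\mathcal O_K)\subseteq\End B$, and approximate
the off-diagonal entries of the elementary matrices by elements of
$N\mathcal O_K[1/p]$. We obtain a unit $M$ of $(\End B)[1/p]$ for which $\psi M$
is as close to $\iota$ as we please. Then $\psi M$ is an isomorphism on
$p$-divisible groups, and hence an isomorphism from $B$ to~$B'$.
\end{proof}

\section{Jacobians of curves with commuting involutions}
\label{S-involutions}

We will treat all characteristics together by means of the following notation.
If $p$ is odd, we call $u\in k(x)$ \emph{admissible} if it is not a square, we
let $X[u]$ be the curve $y^2=u$, and we write $u*v$ for~$uv$. If $p=2$, we call
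$u$ \emph{admissible} if it is nonconstant and all of its poles are simple, we
let $X[u]$ be the curve $y^2+y=u$, and we write $u*v$ for $u+v$.

Let $u$ be admissible and let $B$ be the branch set of $X[u]\ra\BP^1$. For odd
$p$ the genus of $X[u]$ is $\#B/2-1$. For $p=2$ the set $B$ consists of the poles
of~$u$, the genus is $\#B-1$, and the curve is ordinary by the
Deuring--Shafarevich formula. Let $w_e$ be the point above $e\in B$. For a
subset $S\subseteq B$ of even cardinality, we let $[S]$ denote the class of
$\sum_{e\in S}w_e$ minus $\#S/2$ fibers. It is well known that $S\mapsto[S]$ is a
surjection onto $(\Jac X[u])[2](k)$, and that it is a homomorphism when subsets
are added by symmetric difference. Its kernel is $\{\emptyset,B\}$ if $p$ is odd
and is trivial if $p=2$.

\begin{lemma}
\label{V4}
Suppose $u_1$, $u_2$, and $u_3=u_1*u_2$ are admissible. Let $C$ be the normalized
fiber product of $X[u_1]$ and $X[u_2]$ over~$\BP^1$, and let
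$\pi_i\colon C\ra X[u_i]$ be the three quotient maps. Then
$$\rho=\pi_1^*+\pi_2^*+\pi_3^*\colon
\Jac X[u_1]\times\Jac X[u_2]\times\Jac X[u_3]\ra\Jac C$$
is an isogeny with $\rho^\dagger\rho=2$, and the $k$-points of its kernel are the
triples $([S_1],[S_2],[S_3])$ with $S_1+S_2+S_3=\emptyset$.
\end{lemma}

\begin{proof}
We have $\pi_{i*}\pi_i^*=2$, and for $i\ne j$ the map $\pi_{j*}\pi_i^*$ factors
through $\Jac\BP^1=0$. Thus $\rho^\dagger\rho=2$. If $\sigma_i$ is the involution
corresponding to $\pi_i$ then $1+\sigma_1+\sigma_2+\sigma_3=0$ on $\Jac C$, so
$\rho\rho^\dagger=\sum(1+\sigma_i)=2$ as well. Hence $\rho$ is an isogeny.

Let $B_i$ be the branch set of $X[u_i]$. The fiber of $C\ra\BP^1$ over a branch
point $e$ has the form $2D_e$, and $\pi_i^*w_e=D_e$ whenever $e\in B_i$. Therefore
$\rho([S_1],[S_2],[S_3])$ is the class of the divisor $\sum_{e\in S}D_e$ minus
$\#S/2$ fibers, where $S=S_1+S_2+S_3$. This class is zero if $S=\emptyset$.

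Conversely, suppose this divisor is the divisor of a function~$v$. The divisor
is Galois invariant, so the Galois group acts on $v$ through a character. If the
character is trivial then the divisor is an integer combination of fibers, and
$S=\emptyset$. Otherwise $p$ is odd and $v\in\sqrt{u_i}\,k(x)$ for some~$i$, so
that $S=B_i$. In this case we replace $S_i$ with $S_i+B_i$, which does not
change~$[S_i]$.
\end{proof}

Our building blocks will be the members of a one-parameter family of curves of
genus $h\ge1$. If $p$ is odd, we let $f$ be a monic separable polynomial of
degree $2h$ or $2h+1$, we let $R$ be the set of its roots, and for $a\notin R$ we
set
$$u_a=(x-a)f(x).$$
If $p=2$, we let $f$ be an admissible function whose set of poles $R$ consists
of $h$ elements of~$k^*$, and for $a\ne0$ we set
$$u_a=f(x)+a/x.$$
In both cases $X_a=X[u_a]$ has genus~$h$, and we write $J_a$ for its Jacobian. We
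say that $f$ is \emph{good} if $X_a$ is ordinary for all but finitely many~$a$.
When $p=2$ every $f$ is good.

\begin{lemma}
\label{good}
Suppose $p$ is odd. There is a good $f$ of degree $2h$ with
$x^{2h}f(1/x)=f(x)$. Also, every sufficiently large finite subset of $k$ contains
all of the roots of some good $f$ of degree $2h+1$.
\end{lemma}

\begin{proof}
For a polynomial $u$ of degree $2h+1$ or $2h+2$, write
$u^{(p-1)/2}=\sum c_nx^n$ and let $\Delta(u)=\det(c_{ip-j})_{1\le i,j\le h}$. If
$u$ is not a square, then the Cartier operator on $X[u]$ sends $x^{j-1}dx/y$ to
$\sum_{i=1}^h c_{ip-j}^{1/p}x^{i-1}dx/y$ for $1\le j\le h$. Thus $\Delta(u)\ne0$ if
and only if the operator is bijective on the span of these $h$ differentials.
For separable~$u$, this is the condition that $X[u]$ be ordinary.

Take instead $u=u_0s^2$, where $u_0s$ is separable, $s$ has degree~$h$, and $u_0$
has degree $1$ or~$2$. Then $X[u]$ is rational, and the span has a basis
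consisting of the differentials $dx/((x-e)\sqrt{u_0})$ with $s(e)=0$. Each of
these has exactly two poles, both simple, so it is a constant multiple of a
logarithmic differential. The Cartier operator fixes logarithmic differentials,
so $\Delta(u)\ne0$.

We can choose $s$ to be monic with $x^hs(1/x)=s(x)$. It follows that
$\Delta((x-a)f)$ is a nonzero polynomial function on the affine space of pairs
$(a,f)$ with $f$ monic and $x^{2h}f(1/x)=f(x)$. The discriminant of $f$ is nonzero
on this space too, and the first statement follows. Likewise
$\Delta\bigl((x-a)\prod_{i=1}^{2h+1}(x-e_i)\bigr)\prod_{i<j}(e_i-e_j)$ is a nonzero
polynomial in $a$ and the~$e_i$. Choose a power of $a$ whose coefficient is
nonzero. This coefficient cannot vanish on $T^{2h+1}$ if $\#T$ exceeds its
degree, which proves the second statement.
\end{proof}

To tell curves apart we will use their quotients. By a \emph{subcover} of a
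curve $C$ we mean a map $C/G_1\ra C/G_2$ with $G_1\subseteq G_2\subseteq\Aut C$,
considered up to isomorphisms of its source and target. If $C$ has genus
$g\ge2$ then $\Aut C$ acts faithfully on $(\Jac C)[\ell]$ for every odd prime
$\ell\ne p$ (see~\cite[\S21]{Mumford}), so the number of subcovers of $C$ is
bounded in terms of~$g$.

\begin{lemma}
\label{distinct}
Fix $f$, and let $C$ be a curve of genus $g\ge2$. The number of $a$ for which
$X_a\ra\BP^1$ is a subcover of $C$ is bounded in terms of~$g$.
\end{lemma}

\begin{proof}
We may assume that $h\le g$. It is enough to bound, for a given~$a$, the number of
$a'$ for which an automorphism $\gamma$ of $\BP^1$ pulls the cover $X_a$ back
to~$X_{a'}$. Clearly $\gamma$ determines~$a'$.

If $p$ is odd then $X_{a'}$ has at least three branch points that do not depend
on~$a'$, and $\gamma$ sends them to branch points of~$X_a$. This leaves at most
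$(2h+2)^3$ choices for~$\gamma$. If $p=2$ then $u_{a'}-u_a\circ\gamma$ has the form
$v^2+v$ and has at worst simple poles, so it is constant. Fix $e\in R$. There are
at most $(h+1)^2$ choices for $\gamma(0)$ and $\gamma(e)$. The derivative of
$\gamma$ at $e$ is then determined by the polar part of $f$ at~$e$, and these data
determine~$\gamma$.
\end{proof}

\section{Proof that every genus has many curves with isomorphic Jacobians}
\label{S-many}

Let $q=p^c$ be such that $f$ is defined over $\BF_q$ and $R\subseteq\BF_q$. Then
$J_{a^{q^i}}=J_a^{(ci)}$. The branch sets of the curves $X_a$ differ from one
another only in the point~$a$, and only when $p$ is odd. If $X_a$ is ordinary,
then $\tau^{ci}$ takes the class $[S]$ on $X_a$ to the class of the corresponding
subset of the branch set of~$X_{a^{q^i}}$.

We begin with even genus. For $a\ne b$ let $H(a,b)$ be the curve obtained by
applying Lemma~\ref{V4} to $u_a$ and~$u_b$. The third quotient $X[u_a*u_b]$ has
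genus~$0$, so $H(a,b)$ is a hyperelliptic curve of genus~$2h$.

\begin{proposition}
\label{even}
Suppose $a$ has degree $m>2$ over $\BF_q$ and $X_a$ is ordinary. Then for
$0<i<m/2$ the Jacobian of $H(a^{q^i},a^{q^{-i}})$ is isomorphic to $J_a\times J_a$.
\end{proposition}

\begin{proof}
Lemma~\ref{V4} gives an isogeny from $J_a^{(ci)}\times J_a^{(-ci)}$ to the
Jacobian. The branch set of the third quotient is $\{a^{q^i},a^{q^{-i}}\}$ if $p$
is odd and $\{0\}$ if $p=2$. The $k$-points of the kernel are therefore the pairs
$([S_1],[S_2])$ in which $S_1$ and $S_2$ are corresponding subsets; that is, they
are the pairs $(x,\tau^{-2ci}x)$. By Lemma~\ref{shear} the Jacobian is isomorphic
to $J_a^{(ci)}\times J_a^{(-ci)}$, and by Proposition~\ref{exchange} this product
is isomorphic to $J_a\times J_a$.
\end{proof}

When $p$ is odd and $f$ has degree $2h+1$, the substitution $v^2=(x-a)/(x-b)$ in
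$H(a,b)$ shows that these are the curves~\eqref{explicit}.

For odd genus we need a third quotient of genus~$1$, and we must keep it fixed
while the other two quotients move. If $p$ is odd, take $f$ of degree $2h$ with
$x^{2h}f(1/x)=f(x)$. If $p=2$, take a set $R\subset k^*$ of $h$ elements that is
stable under inversion and let $f=\sum_{e\in R}e/(x+e)$, so that
$f(1/x)=f(x)+h$. For $a,b\notin\BF_q$ with $ab\ne1$, let $C(a,b)$ be the curve
obtained by applying Lemma~\ref{V4} to $u_a(x)$ and $u_b(1/x)$. Its first quotient
is~$X_a$, we identify its second quotient with $X_b$ by means of $x\mapsto1/x$, and
its third quotient $E(a,b)$ is
$$y^2=x(x-a)(1-bx)\quad\text{($p$ odd)},\qquad
y^2+y=a/x+bx+h\quad(p=2).$$
Thus $C(a,b)$ has genus $2h+1$. The three branch sets are
$$\begin{array}{llll}
R\cup\{a,\infty\},&R\cup\{1/b,0\},&\{0,\infty,a,1/b\}&\text{($p$ odd)},\\[2pt]
R\cup\{0\},&R\cup\{\infty\},&\{0,\infty\}&(p=2).
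\end{array}$$

Let $m>2$ be squarefree, and for each prime $\ell$ dividing $m$ choose
$\xi_\ell\in\BF_{q^\ell}$ that is not in~$\BF_q$. For every positive divisor $d$ of
$m$ let
$$a_d=\prod_{\ell\mid d}\xi_\ell^q\prod_{\ell\mid m/d}\xi_\ell.$$

\begin{proposition}
\label{odd}
The elements $a_d$ are distinct and have degree $m$ over~$\BF_q$. If $X_{a_1}$ is
ordinary, then the curves $C(a_d,a_{m/d})$ all have isomorphic Jacobians.
\end{proposition}

\begin{proof}
Write $a=a_1$ and $b=a_m=a^q$. The subgroup of order $\ell$ of the Galois group of
$\BF_{q^m}/\BF_q$ moves $\xi_\ell$ and fixes the other factors of~$a$, so it
moves~$a$. Hence $a$ has degree~$m$. Given $d$, choose $i$ with $i\equiv1\bmod d$
and $i\equiv0\bmod m/d$. Then
$$a_d=a^{q^i},\qquad a_{m/d}=b^{q^{-i}},\qquad a_da_{m/d}=ab.$$
In particular the $a_d$ are distinct conjugates of~$a$. Also $ab\ne1$, because
$a\notin\BF_{q^2}$.

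Since $J_b=J_a^{(c)}$, Proposition~\ref{exchange} gives an isomorphism
$\varphi\colon J_a\times J_b\ra J_{a_d}\times J_{a_{m/d}}$ that agrees with
$\tau^{ci}\times\tau^{-ci}$ on the $2$-torsion. Since $a_da_{m/d}=ab$, the map
$x\mapsto(a_d/a)x$ takes $0$, $\infty$, $a$, $1/b$ to $0$, $\infty$, $a_d$,
$1/a_{m/d}$, and it lifts to an isomorphism $E(a,b)\ra E(a_d,a_{m/d})$. Let $\psi$
be the induced isomorphism of Jacobians.

On the $2$-torsion, $\varphi\times\psi$ respects the Weil pairings, and it takes
each triple $([S_1],[S_2],[S_3])$ to the triple given by the corresponding subsets
of the new branch sets. This preserves the condition $S_1+S_2+S_3=\emptyset$. By
Lemmas~\ref{V4} and~\ref{points}, the isomorphism $\varphi\times\psi$ takes the
kernel of the isogeny onto $\Jac C(a,b)$ to the kernel of the isogeny onto
$\Jac C(a_d,a_{m/d})$. It therefore induces an isomorphism of the two Jacobians.
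\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{many}}]
Write $g=2h$ or $g=2h+1$, and use Lemma~\ref{good} to choose a good $f$ of the
required shape. Only finitely many $X_a$ fail to be ordinary, and the same is true
of the curves $E(a,a^q)$. So for all large~$m$, squarefree if $g$ is odd,
Propositions~\ref{even} and~\ref{odd} give a list of ordinary curves of genus $g$
with isomorphic Jacobians. The list can be made arbitrarily long. Its members have
subcovers $X_a\ra\BP^1$ with distinct values of~$a$, so by Lemma~\ref{distinct}
each isomorphism class occurs in it a bounded number of times.
\end{proof}

\section{Proof that the Jacobian does not detect hyperellipticity}
\label{S-hyper}

Let $g=2h$ with $h\ge2$. Let $\phi(x)=x^2+x$, and let $\sigma(x)=-1-x$ be the
involution that preserves~$\phi$. We will choose $X_a$ so that $\phi$ acts on its
branch points as a power of Frobenius.

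For $j>0$ let $T_j$ be the set of $e\in k$ with $e^{p^{2j}}=\phi(e)$. No element of
$T_j$ satisfies $2e+1=0$, since for odd $p$ we have $\phi(-1/2)=-1/4\ne-1/2$. It
follows that $\#T_j=p^{2j}$. Since $\phi$ is injective on~$T_j$, it also follows
that $T_j$ and $\sigma T_j$ are disjoint.

Fix a large $j_0$. If $p$ is odd, use Lemma~\ref{good} to choose a good $f$ of
degree $2h+1$ with $R\subseteq T_{j_0}$. If $p=2$, choose a set $R$ of $h$ nonzero
elements of $T_{j_0}$ and let $f=\sum_{e\in R}1/(x+e)$. Choose $q=p^c$ with
$R\subseteq\BF_q$. Then $R\subseteq T_j$ whenever $j\equiv j_0\bmod c$. For such
a~$j$, take $a\in T_j\setminus R$ if $p$ is odd, and take
$a\in\BF_{2^{2j}}^*$ if $p=2$. The branch set $B$ of $X_a$ is then contained
in~$T_j$, and we have
\begin{equation}
\label{norm}
u_a(x)*u_a(\sigma x)=u_a^{(2j)}(\phi(x)).
\end{equation}
For odd $p$ this follows from $(x-e)(\sigma x-e)=\phi(e)-\phi(x)$ and the fact
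that $u_a$ has even degree. For $p=2$ it follows from
$1/(x+e)+1/(x+1+e)=1/(\phi(x)+\phi(e))$.

\begin{proposition}
\label{bigonal}
If $X_a$ is ordinary, then $J_a\times J_a^{(2j)}$ is isomorphic to the Jacobian of
a nonhyperelliptic curve.
\end{proposition}

\begin{proof}
Let $Z$ be the curve obtained by applying Lemma~\ref{V4} to $u_a(x)$ and
$u_a(\sigma x)$. Its function field is $k(x,y,y')$, where $k(x,y)$ is the function
field of~$X_a$. Let $\iota$ be the involution of $Z$ with quotient~$X_a$, let $s$
be the involution $(x,y,y')\mapsto(\sigma x,y',y)$, and let $\iota'=s\iota s$.
These involutions generate a dihedral group of order $8$ with center
$\langle\iota\iota'\rangle$ and with fixed field $k(t)$, where $t=\phi(x)$. Set
$$Q=Z/\langle s\rangle\qquad\text{and}\qquad Y=Z/\langle s,\iota\iota'\rangle.$$
The function field of $Y$ is $k(t,y*y')$, so~\eqref{norm} shows that
$Y=X_a^{(2j)}$. Let $\pi\colon Z\ra X_a$, $\nu\colon Z\ra Q$, and
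$\mu\colon Q\ra Y$ be the natural double covers. Put $\alpha=\nu_*\pi^*$ and
$\beta=\mu^*$, and let
$$\rho=\alpha+\beta\colon J_a\times J_a^{(2j)}\ra\Jac Q.$$

The correspondence $\pi_*s\pi^*$ takes a point of $X_a$ to a fiber of
$X_a\ra\BP^1$, and $\mu_*\nu_*\pi^*$ takes it to a fiber of $Y\ra\BP^1$. Both
therefore vanish on~$J_a$, and we find that
$$\alpha^\dagger\alpha=\pi_*(1+s)\pi^*=2,\qquad
\beta^\dagger\alpha=0,\qquad\beta^\dagger\beta=2.$$
Thus $\rho^\dagger\rho=2$. By Lemma~\ref{V4}, the variety $\Jac Z$ is the sum of
the images of $1+\iota$, $1+\iota'$, and $1+\iota\iota'$. The first two images are
interchanged by~$s$, so $\nu_*$ maps both of them onto the image of~$\alpha$, and
it maps the third onto the image of~$\beta$. Hence $\rho$ is surjective. We
conclude that $\rho$ is an isogeny and that $Q$ has genus~$2h$.

Let $e\in B$. Since $\sigma e\notin B$, the curve $Z$ has two points with $x=e$ and
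two points with $x=\sigma e$, and $s$ interchanges these pairs. So $Q$ has two
points above $t=\phi(e)$, and their sum is equal both to $\nu_*\pi^*w_e$ and to
$\mu^*w_{\phi(e)}$. Every class $[S]$ is a sum of differences $w_e-w_{e'}$, so
$\alpha[S]=\beta[\phi(S)]$. Furthermore $[\phi(S)]=\tau^{2j}[S]$, because
$B\subseteq T_j$. Thus $\ker\rho$ contains all pairs $(x,\tau^{2j}x)$ with
$x\in J_a[2](k)$.

These are all of its $k$-points. For odd $p$ this holds because $\ker\rho$ has
order~$2^{2h}$. For $p=2$ it holds because $\beta$ is injective on $k$-points: a
function on $Q$ whose divisor is pulled back from $Y$ is an eigenvector for the
involution of $Q$ over~$Y$, and so is invariant. Lemma~\ref{shear} now shows that
$\Jac Q\cong J_a\times J_a^{(2j)}$.

Finally, suppose $Q$ had a function $v$ of degree~$2$. The function $t$ has degree
$4$ on~$Q$, so if $t$ and $v$ generated $k(Q)$ then the Castelnuovo--Severi
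inequality would give $2h\le(4-1)(2-1)$. This is false, so $t\in k(v)$. But
$\langle s,\iota\iota'\rangle$ is the only subgroup of order $4$ that
contains~$s$, so the only field strictly between $k(t)$ and $k(Q)$ is $k(Y)$. This
field has genus $h>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{hyper}}]
The number of choices for $a$ tends to infinity with~$j$, so we can choose $j$ and
$a$ so that $X_a$ is ordinary and the degree $m$ of $a$ over $\BF_q$ is as large as
we like. Apply Proposition~\ref{even} and Lemma~\ref{distinct} to $f^{(j)}$
and~$a^{p^j}$. For large $m$ we obtain $n$ distinct hyperelliptic curves with
Jacobian $J_a^{(j)}\times J_a^{(j)}$. By Proposition~\ref{exchange} this variety is
isomorphic to $J_a\times J_a^{(2j)}$, which by Proposition~\ref{bigonal} is the
Jacobian of a nonhyperelliptic curve.
\end{proof}

\section{Proof that the Jacobian does not bound the gonality}
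\label{S-gonality}

Let $G$ be the additive group of $\BF_{r^2}$, and let $s\ge2$ be its dimension
over~$\BF_p$. For an injective homomorphism $\alpha\colon G\ra k$, let $L_\alpha$ be
the separable additive polynomial $\prod_{\gamma\in G}(y-\alpha(\gamma))$. Given two
such homomorphisms $\alpha$ and $\beta$ and an element $t\in k^*$, consider the
closure in $\BP^1\times\BP^1$ of the curve
\begin{equation}
\label{AM}
L_\alpha(y)L_\beta(z)=t.
\end{equation}
Its affine part is smooth, and it meets each of the lines $y=\infty$ and
$z=\infty$ transversally in $r^2$ points. It is therefore a smooth curve of
bidegree $(r^2,r^2)$ and genus $(r^2-1)^2$. Let $\gamma\in G$ act by
$(y,z)\mapsto(y+\alpha(\gamma),z+\beta(\gamma))$. The action is free because
$(\infty,\infty)$ is not on the curve, so the quotient $K(\alpha,\beta,t)$ has genus
$g=r^2-1$. These quotients form a smooth proper family over an open subscheme $U$
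of $\BA^{2s+1}_{\BF_p}$, whose coordinates are $t$ and the values of $\alpha$ and
$\beta$ on a basis of~$G$.

\begin{lemma}
\label{gon}
The curves $K(\alpha,\alpha,t)$ are hyperelliptic. On the other hand, there is a
nonzero polynomial $\Phi$ over $\BF_p$ such that $K(\alpha,\beta,t)$ has gonality
greater than $r$ whenever $\Phi(\alpha,\beta,t)\ne0$.
\end{lemma}

\begin{proof}
If $\alpha=\beta$ then $y-z$ is invariant under~$G$. It has degree $2r^2$ on the
curve~\eqref{AM}, and hence degree $2$ on the quotient.

The points of $U$ where the gonality is at most $r$ form a closed set, namely the
image of the locus $h^0\ge2$ in the relative Picard scheme of degree~$r$. So it is
enough to find one curve in the family with gonality greater than~$r$. Take
$\alpha(\gamma)=\gamma$ and $\beta(\gamma)=\gamma^r$, so that $L_\alpha$ and $L_\beta$
are both equal to $L(y)=y^{r^2}-y$. The functions $X=y^r-z$ and $Y=z^r-y$ are
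invariant, they separate the orbits of $G$ in the affine plane, and they have poles
of order at most $r$ at the points at infinity. The differential
$$\omega=dy/L(y)=-dz/L(z)$$
is invariant and regular, and it vanishes to order $r^2-2$ at each point at
infinity. Since $r(r-1)\le r^2-2$, the product of $\omega$ with any polynomial in $X$
and $Y$ of degree less than $r$ is a regular differential on the quotient.

Polynomials of degree less than $r$ take arbitrary values on any $r$ distinct
points of the plane, and $\omega$ has no affine zeros. By the Riemann--Roch theorem,
a sum of at most $r$ distinct affine points of the quotient therefore has $h^0=1$.
But a map to $\BP^1$ of least degree is separable, so its general fiber is a sum of
distinct affine points with $h^0\ge2$. That degree must exceed~$r$.
\end{proof}

We now decompose the Jacobians. Let $D(t)$ be the curve $v^p-v=x-t/x$. It has genus
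$p-1$, and it is ordinary by the Deuring--Shafarevich formula. By setting
$x=y^p-y$ and $v=y-z$, we see that it is the quotient of the curve
$(y^p-y)(z^p-z)=t$ by the diagonal action of~$\BF_p$.

For every nonzero linear form $w\colon G\ra\BF_p$, define
$$\lambda_w(\alpha)=\prod_{w(\gamma)=1}\alpha(\gamma)^{-p}
\qquad\text{and}\qquad
\ell_{w,\alpha}(y)=\frac{\prod_{w(\gamma)=0}(y-\alpha(\gamma))}
{\prod_{w(\gamma)=1}\alpha(\gamma)}.$$
The polynomial $\ell_{w,\alpha}$ is additive and takes $\alpha(\gamma)$ to
$w(\gamma)$. Comparing roots and leading coefficients gives
$\ell_{w,\alpha}^p-\ell_{w,\alpha}=\lambda_w(\alpha)L_\alpha$. Therefore
$(y,z)\mapsto(\ell_{w,\alpha}(y),\ell_{w,\beta}(z))$ induces a morphism
$$\pi_w\colon K(\alpha,\beta,t)\ra D\bigl(t\lambda_w(\alpha)\lambda_w(\beta)\bigr)$$
of families over~$U$. The function $L_\alpha(y)$ makes the curve~\eqref{AM} a Galois
cover of $\BP^1$ with group $G\times G$, so it makes $K(\alpha,\beta,t)$ a Galois
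cover with group~$G$, and $\pi_w$ is the quotient by $\ker w$. Let $W$ be a set of
representatives for the nonzero forms up to scalars, and let
$\nu=\#W=g/(p-1)$.

\begin{lemma}
\label{constant}
The map
$$\rho=\sum_{w\in W}\pi_w^*\colon
\prod_{w\in W}\Jac D\bigl(t\lambda_w(\alpha)\lambda_w(\beta)\bigr)
\ra\Jac K(\alpha,\beta,t)$$
is an isogeny of degree $(r^2/p)^g$. The number of $k$-points of its kernel does not
depend on $(\alpha,\beta,t)$.
\end{lemma}

\begin{proof}
We have $\pi_{w*}\pi_w^*=r^2/p$, while for distinct $w,w'\in W$ the map
$\pi_{w'*}\pi_w^*$ factors through $\Jac\BP^1$. So $\rho^\dagger\rho=r^2/p$, and the
first statement follows because the source and target both have dimension~$g$.

The kernels form a finite flat group scheme over~$U$. The number of geometric points
in a fiber is lower semicontinuous, both for this group scheme and for its Cartier
dual. Each fiber is a $p$-subgroup of an ordinary abelian variety, so the product of
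these two numbers is the constant $(r^2/p)^g$. Both numbers are thus locally
constant, and $U$ is connected.
\end{proof}

Let $q=p^c$, let $\xi$ generate $\BF_q^*$, and choose $\theta\in k$ with
$\theta^{q-1}=\xi$. Then $\theta^{q^i}=\xi^i\theta$, so the conjugates of $\theta$
over $\BF_q$ are exactly the $q-1$ elements of $\BF_q^*\theta$. Let
$P=\Jac D(\theta)$.

\begin{lemma}
\label{split}
The variety $P$ is isogenous to a power of an ordinary elliptic curve.
\end{lemma}

\begin{proof}
We may assume that $p$ is odd. The automorphism $\zeta\colon v\mapsto v+1$ of
$D(\theta)$ has rational quotient, so it generates a copy of the $p$th cyclotomic
field in $(\End P)\otimes\BQ$. For each $b\in\BF_p^*$ choose $i\ge0$ with
$\theta^{q^i}=b^{-2}\theta$. Then $(x,v)\mapsto(bx^{q^i},bv^{q^i})$ maps $D(\theta)$
to itself, and it induces an isogeny $\psi_b$ of $P$ with
$\psi_b\zeta=\zeta^b\psi_b$.

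The \'etale and connected parts of $P[p^\infty]$ each give a representation of
$\End P$ of dimension $p-1$ over~$\BQ_p$. Each of these is a line over the field
$\BQ_p(\zeta)$, on which the $\psi_b$ act as semilinear bijections for the $p-1$
different automorphisms of the field. By the linear independence of automorphisms,
$\zeta$ and the $\psi_b$ generate the full matrix algebra on each representation. The
idempotent $\varepsilon$ from the proof of Proposition~\ref{exchange} separates the
two, so $\End P$ has rank at least $2(p-1)^2$.

Suppose $P$ is isogenous to $\prod A_i^{n_i}$, where the $A_i$ are simple,
nonisogenous, and of dimension~$d_i$. The endomorphism algebra of the simple ordinary
variety $A_i$ is a field of degree~$2d_i$ (see~\cite[\S7]{Waterhouse}). We find that
$\sum d_in_i^2\ge(\sum d_in_i)^2$, which forces there to be just one factor, with
$d_1=1$.
\end{proof}

Let $\delta(\alpha)=\prod_{w\in W}\lambda_w(\alpha)$.

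\begin{proposition}
\label{invariant}
Suppose $\alpha$ and $\beta$ take values in $\BF_q$, and let $\kappa\in\BF_q^*$. Then
$\Jac K(\alpha,\beta,\kappa\theta)$ is isogenous to $P^\nu$, and its isomorphism class
depends only on the element $\kappa^\nu\delta(\alpha)\delta(\beta)$ of~$\BF_q^*$.
\end{proposition}

\begin{proof}
Write $\kappa\lambda_w(\alpha)\lambda_w(\beta)=\xi^{i_w}$. The source of the isogeny in
Lemma~\ref{constant} is $\prod P^{(ci_w)}$. By repeated use of
Proposition~\ref{exchange}, this product is isomorphic to
$$P^{\nu-1}\times P^{(c\sum i_w)}
=P^{\nu-1}\times\Jac D\bigl(\kappa^\nu\delta(\alpha)\delta(\beta)\theta\bigr).$$
So two Jacobians with the same value of $\kappa^\nu\delta(\alpha)\delta(\beta)$ are
quotients of one abelian variety. By Lemmas~\ref{constant} and~\ref{split}, the
hypotheses of Lemma~\ref{p-quotients} are satisfied, and the two quotients are
isomorphic.
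\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{gonality}}]
We let $q$ tend to infinity; implied constants will depend only on~$r$. For large $q$
there are at least $q^s/2$ injective homomorphisms $G\ra\BF_q$, so there is a set
$\Sigma$ of at least $q^s/(2\nu)$ of them on which $\delta$ is constant modulo $\nu$th
powers. Fix $\alpha_0\in\Sigma$. For each pair $(\alpha,\beta)\in\Sigma^2$, choose
$\kappa\in\BF_q^*$ with $\kappa^\nu\delta(\alpha)\delta(\beta)=\delta(\alpha_0)^2$ and
set $K_{\alpha,\beta}=K(\alpha,\beta,\kappa\theta)$. By Proposition~\ref{invariant} and
Lemma~\ref{split}, all of these curves have the same Jacobian, and it is isogenous to a
power of an ordinary elliptic curve.

The curves $K_{\alpha,\alpha}$ are hyperelliptic. If $K_{\alpha,\beta}$ has gonality at
most $r$ then $\Phi(\alpha,\beta,\kappa\theta)=0$. Since $\kappa\theta$ has degree $q-1$
over~$\BF_q$, for large $q$ this forces every coefficient of $\Phi$, viewed as a
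polynomial in~$t$, to vanish at $(\alpha,\beta)$. So all but $O(q^{2s-1})$ of the pairs
give curves of gonality greater than~$r$.

It remains to count isomorphism classes. The cover $x\colon D(t)\ra\BP^1$ determines
$t$ up to a factor in~$\BF_p^*$. Indeed, an automorphism of $\BP^1$ that preserves the
branch set $\{0,\infty\}$ turns $x-t/x$ into $ax-b/x$ with $ab=t$, and by
Artin--Schreier theory two functions of this shape define the same cover only if their
ratio is in~$\BF_p^*$. A curve of genus $g$ has $O(1)$ subcovers, so the isomorphism
class of $K_{\alpha,\beta}$ leaves $O(1)$ possibilities for each of the numbers
$\kappa\theta\lambda_w(\alpha)\lambda_w(\beta)$.

Choose distinct $w,w'\in W$ and let $\eta=\lambda_w/\lambda_{w'}$. Then the isomorphism
class leaves $O(1)$ possibilities for $\eta(\alpha)\eta(\beta)$. The rational function
$\eta$ is not constant, for if $w(\gamma)=1$ and $w'(\gamma)=0$ then it has a pole along
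the hyperplane $\alpha(\gamma)=0$. It therefore takes each value $O(q^{s-1})$ times
on~$\Sigma$. Thus one isomorphism class accounts for $O(q^{s-1})$ of the pairs
$(\alpha,\alpha)$ and for $O(q^{2s-1})$ of all the pairs. The number of distinct
hyperelliptic curves, and the number of distinct curves of gonality greater than~$r$,
are consequently both at least a positive constant times~$q$ when $q$ is large.
\end{proof}

\section{Explicit equations for some of the curves}
\label{S-examples}

In characteristic $2$ every $X_a$ is ordinary, so examples can be written down by hand.

\begin{example}
We carry out the construction of Section~\ref{S-hyper} with $p=2$ and $g=6$. The roots
of $x^3+x+1$ satisfy $e^4=e^2+e$, so we may take $j_0=1$, $q=8$, and
$f=(x^2+1)/(x^3+x+1)$. Let $a$ have degree $m>2$ over $\BF_2$, with $m$ prime to~$3$, and
choose $j$ with $j\equiv1\bmod3$ and $j\equiv0\bmod m$. Then $X_a^{(j)}=X_a$. The function
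field of $Q$ is generated by $t$, $z=y+y'$, and $w=y'+xz$. After adding a constant to
$w$ we obtain the equations
$$z^2+z=\frac{t^2+1}{t^3+t+1}+\frac at,\qquad
w^2+w=tz+\frac{t+1}{t^3+t+1}.$$
This nonhyperelliptic curve has Jacobian $J_a\times J_a$, and so does each of the
hyperelliptic curves
$$y^2+y=\frac{x^2+1}{x^3+x+1}+\frac{a^{8^i}}{x},\qquad
v^2+v=\frac{a^{8^i}+a^{8^{m-i}}}{x}\qquad(0<i<m/2).$$
\end{example}

\begin{example}
We apply Proposition~\ref{odd} with $p=2$ and $g=7$. Take $q=4$ and $R=\BF_4^*$, so that
$f=1/(x^3+1)$. Let $m=30$, and let $\xi_2$, $\xi_3$, and $\xi_5$ be roots of unity of
orders $5$, $7$, and~$11$. Then $\zeta=a_1$ is a primitive $385$th root of unity, and the
$a_d$ are the powers $\zeta^i$ with $i$ congruent to $1$ or $4$ modulo each of $5$, $7$,
and~$11$. We find that the four curves
$$y^2+y=\frac1{x^3+1}+\frac{\zeta^i}{x},\qquad
z^2+z=\frac{x^3}{x^3+1}+\zeta^jx$$
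with $(i,j)=(1,4)$, $(81,309)$, $(144,246)$, and $(169,221)$ have isomorphic Jacobians.

These four curves are distinct. By the Castelnuovo--Severi inequality, a curve of
genus $7$ is a double cover of a genus-$1$ curve in at most one way. So $C(a,b)$
determines the ordinary curve $E(a,b)$ together with its six points above~$R$.
Translation by the point of order $2$ acts as $x\mapsto a/(bx)$ and does not preserve
these points. The translations that do preserve them thus form a group of odd order, and
the involutions that preserve them are conjugate under this group. Hence $x$ is
determined up to these translations and the maps $x\mapsto ex^{\pm1}$ with $e^3=1$. It
follows that $C(a,b)$ determines the set $\{a^3,b^3\}$, and this set is different in the
four cases.
\end{example}

\end{document}
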